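# The chiral transition of holographic QCD in strong magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the chiral transition of improved holographic QCD in the Veneziano limit, with running coupling and full flavor backreaction. For a general class of potentials we prove that a chirally symmetric plasma can be stable only if $B\le C(T^2+\mu^2+\Lambda^2)$, and we prove a converse at weak coupling. At $\mu=0$ and large $B$ the chiral instability therefore sets in at a temperature of order $\sqrt B$, so inverse magnetic catalysis cannot persist. For the standard potentials in the conformal window, the bound holds without $\Lambda$. We also show that the coefficient of $\sqrt B$ has an essential singularity in the limit where the Born-Infeld action reduces to Maxwell's.

## 1 Introduction

Strong magnetic fields act on quark matter in heavy ion collisions and neutron stars, and they have two opposite effects on chiral symmetry. Landau quantization favors a condensate, an effect known as magnetic catalysis [1]. Near the transition, however, lattice QCD finds inverse magnetic catalysis [2], with a transition temperature that is still falling at $eB=9\ \mathrm{GeV}^2$ [3]. A basic question for any model of this competition is which effect wins at large $B$.

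Improved holographic QCD [4] in the Veneziano limit, or V-QCD [5], contains both effects and can be used at finite quark chemical potential $\mu$. Its magnetic phase diagram was computed in [6–8] and is reviewed by Gürsoy in [9]. For suitable potentials, the chiral transition temperature $T_\chi$ first decreases with $B$ and later turns upward. These results are numerical. They concern one family of potentials, a few values of $x=N_f/N$ and a finite range of $B$, and the numerics becomes unreliable at the largest fields [6]. They leave open how $T_\chi$ behaves asymptotically, and whether other potentials could remove the upturn.

We answer both questions analytically, for a class of potentials that includes those of [9] for every $0<x<11/2$. Writing $\Lambda$ for the strong coupling scale, we show the following.

1. Every stable chirally symmetric plasma obeys $B\le C(T^2+\mu^2+\Lambda^2)$. This constrains the whole $(T,\mu,B)$ phase diagram.
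2. A weakly coupled symmetric plasma with $B\le c(T^2+\mu^2)$ is stable against homogeneous chiral condensation.
3. At $\mu=0$ and large $B$, the instability sets in at $T$ of order $\sqrt B$. Near the Maxwell limit, the coefficient is of order $\nu^{-1/2}e^{-\pi/\nu}$ for an explicit parameter $\nu$.

In the next section we explain the mechanism and its relation to earlier work. Section 3 defines the model, and section 4 derives estimates that hold on all chirally symmetric backgrounds. We apply them to the phase diagram in section 5 and to the transition temperature in section 6, and close with a discussion of limitations. Two appendices treat the potentials and the running coupling.

## 2 Magneto-holography

In Einstein-Maxwell theory, a magnetic field drives $AdS_5$ of radius $L$ to a throat $AdS_3\times\mathbb R^2$ of radius $\ell=L/\sqrt3$ [10]. The field dual to $\bar qq$ has $m^2L^2=-3$. In the throat it therefore sits exactly at the Breitenlohner-Freedman (BF) bound $m^2\ell^2=-1$ [11].

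Our starting observation is that the Born-Infeld nonlinearity always increases $\ell$, and so pushes this field below the bound. Most of the work lies in showing that a cold plasma cannot avoid such a throat, even though the dilaton runs and the density is nonzero.

Before turning to the model, we list the closest earlier studies. For probe flavors on a fixed background, the transition occurs at a critical value of $B/T^2$. This was found for D7 branes in [12], extended to finite density in [13], and found for a tachyon action in [14]. Backreaction was included perturbatively in [15]. Scaling solutions of Einstein-Born-Infeld gravity are discussed in [16]. The V-QCD throat was identified in [8], analytically in the limit $x\to0$ with $xB$ fixed, and approximately in numerical solutions.

BF violation is the standard trigger of chiral symmetry breaking in V-QCD [5], and it has been used for other fields in magnetic throats [17]. The exponential scaling near a BF bound is known from [18]. The monotonic quantity in section 5 is a version of the holographic c-function [19].

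## 3 Improved holographic models

We use the action of [9], with massless quarks and without the Wess-Zumino term:

$$
S=M_p^3N^2\!\int\! d^5x\Big\{\sqrt{-g}\,\big[\mathcal R-\tfrac43(\partial\varphi)^2+V\big]-Ue^{-a\tau^2}\sqrt{-\det(g+wF+\kappa\,\partial\tau\,\partial\tau)}\Big\}. \tag{1}
$$

Here $U=xV_{f0}$, and the tachyon $\tau$ is dual to $\bar qq$. The potentials $V,U,w,\kappa,a$ are smooth positive functions of $\lambda=e^\varphi\in[0,\infty)$. A dot denotes $\partial_\varphi$. We define $V_e=V-U$ and $M^2=2a/\kappa$, and assume:

- **(A1)** $V_e(0)=12/L^2$, $\partial_\lambda V_e(0)>0$ and $M^2(0)=3/L^2$.
- **(A2)** $V_e$ has no double zero.
- **(A3)** As $\lambda\to\infty$, the $\varphi$-derivatives of $\ln U$, $\ln(Uw)$ and $-\ln w$ stay above a positive constant, and $\dot V/U\to0$.

Condition (A1) encodes asymptotic freedom and the dimension of $\bar qq$, and (A2) is generic. Condition (A3) is used only to bound the dilaton. Without it, our results hold for solutions on which $\lambda$ stays below any fixed value. Appendix A verifies all three conditions for the potentials of [9]. We set $L=1$.

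A chirally symmetric plasma is dual to a black brane with $\tau=0$ and

$$
ds^2=d\rho^2-e^{2\alpha}dt^2+e^{2\beta}(dx_1^2+dx_2^2)+e^{2\gamma}dx_3^2,\qquad F=A_t'\,d\rho\wedge dt+B\,dx_1\wedge dx_2 . \tag{2}
$$

We call this a *symmetric brane*. It has a regular horizon at $\rho=0$, where $e^\alpha\simeq2\pi T\rho$ and $A_t=0$. As $\rho\to\infty$ we require

$$
\lambda\to0,\qquad \alpha',\beta',\gamma'\to1,\qquad \alpha-\beta\to0,\qquad\gamma-\beta\to0,\qquad A_t\to\mu .
$$

We take $B,\mu\ge0$. The standard definition of $\Lambda$ is recalled in appendix B.

With $n$ proportional to the quark density, define

$$
b=Be^{-2\beta},\quad q=ne^{-2\beta-\gamma},\quad Q=\sqrt{1+w^2b^2},\quad R=\sqrt{U^2Q^2+q^2/w^2},\quad s=\frac{UQ}R .
$$

Gauss's law gives $A_t'=e^\alpha q/(w^2R)$, so that $s^2=1-w^2e^{-2\alpha}A_t'^2$. We also write

$$
v=e^{\alpha+2\beta+\gamma},\qquad \theta=2\beta'+\gamma',\qquad h=v'/v=\alpha'+\theta,\qquad \Box X=(vX')'/v .
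$$

The flavors contribute $-R/2$ to the mixed $tt$ and $\rho\rho$ components of the Einstein tensor, $-U^2/2R$ to the $11$ and $22$ components, and $-U^2Q^2/2R$ to the $33$ component. The equations of motion are

$$
\Box(\alpha-\gamma)=\frac{q^2}{2w^2R},\qquad \Box(\gamma-\beta)=\frac{U^2w^2b^2}{2R}, \tag{3}
$$

$$
\Box(2\beta+\gamma)=V-R,\qquad \tfrac83\Box\varphi=\dot R-\dot V, \tag{4}
$$

$$
\theta'=\alpha'\theta-2\beta'^2-\gamma'^2-\tfrac43\varphi'^2, \tag{5}
$$

where $\dot R$ is taken at fixed $b$ and $q$. They imply

$$
h'+h^2=G\equiv\tfrac43(V-R)+\frac{q^2}{2w^2R}+\frac{U^2w^2b^2}{3R}. \tag{6}
$$

Since (1) is even in $\tau$, a fluctuation $\tau=\psi(\rho)$ decouples at quadratic order. It changes the grand potential by a positive multiple of

$$
I[\psi]=\int d\rho\;p\,\big(\psi'^2-M^2s^2\psi^2\big),\qquad p=v\kappa R . \tag{7}
$$

We call the brane *stable* if $I[\psi]\ge0$ for every $\psi$ of bounded support. This is necessary for it to be the equilibrium state. The kinetic coefficient $pe^{-2\alpha}$ is positive, so a negative value of $I$ also gives exponential growth in time.

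Let $D=p'/p$. For any function $k$ regular at the horizon, integration by parts gives

$$
I[\psi]=\int p\,(\psi'+k\psi)^2+\int p\,\big(k'+Dk-k^2-M^2s^2\big)\psi^2 . \tag{8}
$$

**The throat.** Consider a solution on the whole $\rho$ axis with $q=0$, constant $\lambda$, constant $b>0$ and $\alpha'=\gamma'=1/\ell$. Equations (3) and (4) give

$$
\frac2{\ell^2}=\frac U2\Big(Q-\frac1Q\Big),\qquad \frac2{\ell^2}=V-UQ . \tag{9}
$$

Their sum is

$$
\frac4{\ell^2}=V_e-\frac{U(Q-1)^2}{2Q}<V_e . \tag{10}
$$

With $\psi=e^{-\rho/\ell}\chi$, the form (7) is proportional to $\int[\chi'^2-(M^2-\ell^{-2})\chi^2]$. If $M^2\ell^2>1$, this is negative for a sufficiently wide bump $\chi$. Hence **every throat with $4M^2\ge V_e$ is unstable.** By (A1), this includes the throat at $\lambda=0$.

## 4 Chirally symmetric backgrounds

In this section and the next, $c$ and $C$ are positive constants that depend only on the potentials and may change from line to line. We write $X\asymp Y$ for $cY\le X\le CY$.

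**Ordering of the scale factors.** By (3), $v(\alpha'-\gamma')$ and $v(\gamma'-\beta')$ are nondecreasing. At the horizon they equal $2\pi Te^{2\beta+\gamma}$ and $0$. By (5), $\theta e^{-\alpha}$ is nonincreasing, and it is positive at large $\rho$. Using the boundary conditions, we obtain

$$
\alpha'\ge\gamma'\ge\beta',\qquad \gamma'\ge\theta/3>0,\qquad \alpha\le\gamma\le\beta . \tag{11}
$$

The horizon value of $\theta e^{-\alpha}$ is $(V-R)/4\pi T$, so $R<V$ there.

**Uniform bounds.** We have $R^2=U^2+U^2w^2b^2+q^2/w^2$. By (A3), $\dot R\ge cR\ge cU>\dot V$ at large $\lambda$. At the maximum of $\varphi$, even if it lies on the horizon, $\Box\varphi\le0$. Equation (4) therefore gives $\lambda\le C$.

Next, $q$ is nonincreasing and $q\le wR<wV$ at the horizon, so $q\le C$. At the maximum of $b$ we have $\Box\beta\ge0$. By (3) and (4) this requires $V\ge R\ge Uwb$, so $b\le C$.

The right sides of (3), (4) and (6) are thus bounded. From $v''=Gv$ and $v(0)=0$ we get $h\le C\coth C\rho$. For $\rho\ge1$, (11) then bounds $\alpha',\beta',\gamma'$, and (4) and (5) bound $\varphi'$. On $[0,1]$, the inequality $|X'|\le\rho\sup|\Box X|$ bounds $\beta',\gamma',\varphi'$.

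The variables $(\lambda,b,q,\alpha',\beta',\gamma',\varphi')$ obey a smooth autonomous system, and for $\rho\ge1$ they lie in one compact set, the same for all symmetric branes. Any sequence of translated solutions therefore has a subsequence that converges locally uniformly to a solution. The limit may have $\lambda\equiv0$. The normalized weight $p$ also converges, so limits of stable solutions are stable on compactly supported fluctuations.

Finally, integrating $\alpha'\le C\coth C\rho$ and $v\alpha'\ge2\pi Te^{2\beta(0)+\gamma(0)}$ over $[0,1]$ gives

$$
e^{\alpha(1)}\asymp T . \tag{12}
$$

**Dilution of the charge.** There are $q_0,c>0$ such that $\theta\ge c$ wherever $\rho\ge1$ and $q\le q_0$.

Suppose otherwise. Then a limit solution has $q\equiv0$, and $\theta=0$ at some point. Since $\theta\ge0$ and $\theta'\le\alpha'\theta$, it has $\theta=0$ from that point on. Equation (5) forces $\beta'=\gamma'=\varphi'=0$. Equation (3) then gives $b=0$, and (4) gives $V_e=\dot V_e=0$. This contradicts (A1) if $\lambda=0$, and (A2) otherwise.

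Let $\rho_0$ be the smallest $\rho\ge1$ with $q\le q_0$. Beyond it $h\ge\theta\ge c$, so $q'=-\theta q$ and (3) give

$$
q+(\alpha'-\gamma')\le Ce^{-c(\rho-\rho_0)},\qquad\rho\ge\rho_0 . \tag{13}
$$

Gauss's law gives $\mu\asymp\int e^\alpha q\,d\rho$. If $\rho_0>1$, then $q\ge c$ on $[1,\rho_0+1]$. Together with (12), this shows that in all cases

$$
e^{\alpha(\rho_0)}\le C(T+\mu),\qquad \rho_0\le1+C\mu/T . \tag{14}
$$

**Dilution of the field.** Let $\rho_1\ge\rho_0$ be the smallest point beyond which $b\le\eta$, where $\eta$ is a small constant. For $\rho\ge\rho_1$, (3) gives

$$
3\beta'=\theta-(\gamma'-\beta')\ge c-C\eta^2-Ce^{-c(\rho-\rho_1)} .
$$

Fix $\eta$ so that $C\eta^2\le c/2$. Integrating this inequality and using (3) again, we find

$$
\beta\ge\beta(\rho_1)-C,\qquad b+q+(\alpha'-\beta')\le Ce^{-c(\rho-\rho_1)},\qquad\rho\ge\rho_1 . \tag{15}
$$

In particular, $\beta-\alpha\le C$ at $\rho_1$. Since $B=be^{2\beta}$ and $\alpha'\le C$, equation (14) gives

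$$
B\le Ce^{C(\rho_1-\rho_0)}(T^2+\mu^2). \tag{16}
$$

If $\rho_1>\rho_0$, then $b(\rho_1)=\eta$, and (11) and (12) also give

$$
B=\eta\,e^{2\beta(\rho_1)}\ge c\,T^2e^{c(\rho_1-\rho_0)} . \tag{17}
$$

**Size of the coupling.** Appendix B shows that for every $\lambda_1>0$ there is a constant $c(\lambda_1)>0$ such that

$$
\sup_{\rho\ge\rho_1}\lambda\ge\lambda_1\quad\Longrightarrow\quad\Lambda\ge c(\lambda_1)\,e^{\beta(\rho_1)} . \tag{18}
$$

If $\mu/T$ and $B/T^2$ are bounded, so is $\rho_1$, by (14) and (17). Moreover $e^{\beta(\rho_1)}\ge cT$, and $\varphi'$ is bounded. Therefore

$$
\sup_\rho\lambda\to0\quad\text{as }T/\Lambda\to\infty\text{ with }\mu/T\text{ and }B/T^2\text{ bounded}. \tag{19}
$$

## 5 Phase diagram

We can now prove the main result.

**Theorem 1.** *Assume (A1)–(A3). There is a constant $C$ such that every stable symmetric brane obeys*

$$
B\le C\,(T^2+\mu^2+\Lambda^2). \tag{20}
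$$

*If in addition $4M^2\ge V_e$ for all $\lambda$, then $B\le C(T^2+\mu^2)$.*

*Proof.* Suppose that a sequence of stable branes has $B/(T^2+\mu^2+\Lambda^2)\to\infty$. By (16), $\rho_1-\rho_0\to\infty$. By (17) and (18), $\lambda(\rho_1)\to0$.

Translate $\rho_1$ to the origin and pass to a limit. This gives a stable solution on the whole axis with $b(0)=\eta$ and $\theta\ge c$. It has $\lambda\equiv0$, because $\lambda'=\lambda\varphi'$. By (13), it also has $q=0$ and $\alpha'=\gamma'$. Equation (5) then becomes

$$
\big(\ln(b\theta)\big)'=-\frac{6\beta'^2+\frac43\varphi'^2}{\theta}\le0 . \tag{21}
$$

Since $b\theta$ is bounded, it has a positive limit as $\rho\to-\infty$.

Now translate toward $-\infty$ and take a second limit. This solution is stable and has constant $b\theta>0$. By (21), $\beta'=\varphi'=0$, so $b$ and $\theta$ are positive constants. It is therefore the throat at $\lambda=0$, which is unstable by (10). This is a contradiction.

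For the second statement, assume only that $B/(T^2+\mu^2)\to\infty$. The same two limits give a stable throat at some constant $\lambda$. When $4M^2\ge V_e$, this again contradicts (10). ∎

For the potentials of [9], the extra condition holds for $3.3\le x<11/2$ (appendix A). This range covers the conformal window, which begins near $x=4$ [5]. There, an arbitrarily weak magnetic field destabilizes the symmetric plasma throughout the region $T^2+\mu^2<B/C$.

The next result shows that the powers of $T$ and $\mu$ in (20) are the right ones.

**Theorem 2.** *There are $\lambda_1,c>0$ such that every symmetric brane with $\sup\lambda\le\lambda_1$ and $B\le c(T^2+\mu^2)$ is stable.*

By (19), the condition on $\lambda$ holds far enough out along any ray of fixed $\mu/T$ and $B/T^2$.

*Proof.* We first show that $b$ is small everywhere. From (3) and (4),

$$
\Box\alpha=\tfrac13\Big(V-\frac{U^2}R\Big)+\frac{q^2}{6w^2R}\ge\frac{V_e}3\ge3
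$$

for small $\lambda_1$. By (11), $h\le4\alpha'$, so $\alpha''\ge3-4\alpha'^2$. Since $\alpha'$ starts at $+\infty$, it stays at least $\sqrt3/2$.

Using $q\le C\min(1,ne^{-3\alpha})$ and integrating over $\alpha$, we get $\mu\le Cn^{1/3}$. At every point we also have $n=qe^{2\beta+\gamma}\le Ce^{3\beta}$. Equations (11) and (12), with the bound on $\beta'$, give $T\le Ce^\beta$ everywhere. Hence

$$
b\le CB/(T^2+\mu^2).
$$

Let $o(1)$ denote terms that vanish uniformly as $\sup\lambda$ and $\sup b$ tend to zero, and let $\epsilon=U(0)/V(0)\in(0,1)$. Since $q$ is nonincreasing and $R<V$ at the horizon, we have $\epsilon-o(1)\le s\le1$. Equation (6) and the definition of $s$ give

$$
G=G_0(s)+o(1),\qquad G_0=16-\frac{U(0)(1-s)(5-3s)}{6s},\qquad s'=s(1-s^2)\theta+o(1).
$$

On $[\epsilon,1]$ we have $U(0)(1-s)/s\le12$, so $G_0\ge6+6s$. Therefore

$$
G_0-12s^2-9s^2(1-s^2)\ge3(1-s)^2(2+6s+3s^2).
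$$

The left side equals $4$ at $s=1$, so it is strictly positive on all of $[\epsilon,1]$. We may thus choose $m>\sqrt{12}$ such that $G_0-m^2s^2-\frac34m^2s^2(1-s^2)$ is still strictly positive there.

Near the horizon $h>ms$. At a first point where $h=ms$, the inequality $\theta\le3h/4$ from (11) would give

$$
(h-ms)'\ge G_0-m^2s^2-\tfrac34m^2s^2(1-s^2)-o(1)>0,
$$

which is impossible. Hence $h>ms$ everywhere.

Now take $k=Ms$ in (8). Since $pk=v\kappa UQM$, the bracket in the second integral equals $Ms\,[h-2Ms+o(1)]$. This is positive, because $2M=\sqrt{12}+o(1)$. ∎

**Corollary.** *There are $0<t_-\le t_+<\infty$ such that, for $\mu=0$ and $B/\Lambda^2$ large enough, every symmetric brane is unstable if $T<t_-\sqrt B$ and stable if $T>t_+\sqrt B$.*

The first statement follows from (20). The second follows from (19) and Theorem 2 by taking $t_+$ large.

Thus the chirally symmetric plasma can appear only above $t_-\sqrt B$, whatever the order of the transition. If the transition is continuous, it occurs at the onset of the instability, and

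$$
t_-\sqrt B\le T_\chi(B)\le t_+\sqrt B . \tag{22}
$$

## 6 Transition temperature

We next determine the coefficient in (22) near the Maxwell limit. Solving (9) at $\lambda=0$ and using (10) gives

$$
Q_*=\frac{1+\sqrt{1+3\epsilon^2}}{3\epsilon},\qquad \nu^2\equiv3\ell^2-1=\frac{Q_*-1}{2(Q_*+1)},\qquad\epsilon=\frac{U(0)}{V(0)} . \tag{23}
$$

The Maxwell limit is $Q_*\to1$, that is, $\nu\to0$.

**Theorem 3.** *There are absolute constants $\nu_0$ and $K$ with the following property. Suppose that $\nu\le\nu_0$, $\mu=0$ and $B/\Lambda^2$ is large enough. Then every symmetric brane is unstable for $T<T_*/K$ and stable for $T>KT_*$, where*

$$
T_*=\nu^{-1/2}e^{-\pi/\nu}\,\frac{\sqrt{w(0)B}}{L}. \tag{24}
$$

*Proof.* We first treat solutions with $\lambda\equiv0$ and $\varphi'=0$, and restore the running at the end. Until then, all constants are independent of the potentials and of $\nu$.

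*The background.* Let $z=b/b_*$, where $wb_*=\sqrt{Q_*^2-1}\asymp\nu$, and let $h_*=2/\ell$. Equations (3), (4), (6) and (9) give

$$
\Box\beta=\tfrac16U(Q_*-Q)\Big(3+\frac1{QQ_*}\Big),\qquad G-h_*^2=U(Q_*-Q)\Big(1-\frac1{3QQ_*}\Big).
$$

Since $U(Q_*-Q)=Q_*h_*^2(1-z^2)/(Q_*+Q)$, both right sides equal $(4+O(\nu^2))(1-z^2)$ for $z\le1$.

At the maximum of $z$ we have $\Box\beta\ge0$, so $z\le1$. Equality would force $z\equiv1$ by uniqueness. Hence $z<1$, $z$ decreases, and $h_*\coth h_*\rho\le h\le4\coth4\rho$.

Define $\rho_*$ by $z(\rho_*)=1/2$, or set $\rho_*=0$ if $z(0)\le1/2$. On $[0,\rho_*]$ the function $u=-\ln z$ obeys $\Box u\asymp u$. The ratio $r=u'/u$ satisfies

$$
r'=\Box u/u-hr-r^2,\qquad r(0)=0 .
$$

Thus $r\le C$, and $r\ge c$ for $\rho\ge1$. It follows that $u,u'\le Ce^{-c(\rho_*-\rho)}$.

We now use (6), the constancy of $v(\alpha'-\gamma')$, and $D=h-2\beta'(1-Q^{-2})$. On $[1,\rho_*]$ they give

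$$
|\beta'|+|\alpha'-\ell^{-1}|+|D-h_*|+|D'|\le CE,\qquad E=e^{-c\rho}+e^{-c(\rho_*-\rho)} . \tag{25}
$$

Beyond $\rho_*$ we have $\Box\beta\ge2$, so $z$ and $\alpha'-\beta'$ decay exponentially. Hence

$$
(\beta-\alpha)(1)=\int_1^\infty(\alpha'-\beta')\,d\rho=\rho_*/\ell+O(1).
$$

The bounds on $h$ and $0<V-R\le12$ make the constants in (12) absolute, and so

$$
wB/T^2\asymp\nu\,z(1)\,e^{2\rho_*/\ell}. \tag{26}
$$

Here $z(1)\le1$, and $z(1)\asymp1$ if $\rho_*>0$. With $\omega=\nu/\ell$, it remains to show that stability is lost at $\rho_*=\pi/\omega+O(1)$.

*Instability.* For $\chi=\sqrt p\,\psi$ supported in $[1,\rho_*]$,

$$
I=\int\big[\chi'^2+(W-\omega^2)\chi^2\big],\qquad W=\tfrac12D'+\tfrac14(D^2-h_*^2)=O(E).
$$

Take $\chi=\sin[\pi(\rho-1)/d]$ with $d=\rho_*-1$. This function vanishes linearly at the two ends, where $E$ is concentrated. Therefore

$$
I=\frac d2\Big(\frac{\pi^2}{d^2}-\omega^2\Big)+O(d^{-2}),
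$$

which is negative for $\rho_*\ge\pi/\omega+C$.

*Stability.* Beyond $\rho_*$ we have $G\ge15-O(\nu^2)$. By (6), there is a point $\rho_2=\rho_*+O(1)$ beyond which $D\ge3.6$. Before that point, $h\ge h_*$ and $1-Q^{-2}=O(\nu^2)$ give

$$
D\ge h_*-C\omega^2e^{-c(\rho_2-\rho)} .
$$

Let $k\ge0$ be the regular solution of $k'=k^2-Dk+3$ with $k(0)=0$. Then $y=k-1/\ell$ obeys $y'=y^2+\omega^2-(D-h_*)k$. As long as $k\le2$ and $\rho\le\rho_2$,

$$
\big(\arctan(y/\omega)\big)'\le\omega+C\omega\, e^{-c(\rho_2-\rho)} .
$$

To move from $k=0$ to $k=2$, the arctangent must increase by at least $\pi-C\omega$. So if $\rho_*\le\pi/\omega-C$, then $k<2$ on $[0,\rho_2]$. Afterwards $k$ cannot reach $2$, since $k'=7-2D<0$ at that value. Thus $k$ exists for all $\rho$, and (8) gives $I\ge0$.

*Running coupling.* By the Corollary, we need only consider $t_-\le T/\sqrt B\le t_+$. Suppose there were counterexamples with $B/\Lambda^2\to\infty$. By (19), $\sup\lambda\to0$ along this sequence. A subsequence has convergent horizon data, and hence converges locally to a solution with $\lambda\equiv0$ and $\varphi'=0$. Since $\rho_1$ is bounded, (15) is uniform, and $B/T^2$ converges as well.

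A negative value of $I$ on a fixed test function persists near the limit. So does $k<2$ on a compact interval. On the remaining tail, (6) and (15) keep $D$ uniformly above $7/2$, while $M^2\to3$. Both conclusions therefore hold along the sequence, after enlarging $K$. This is a contradiction. ∎

## 7 Discussion

We have shown that the upturn of $T_\chi$ seen in [6, 9] is unavoidable in this class of models. The shape of the potentials can produce inverse catalysis over a finite range of fields. It cannot keep the symmetric plasma stable below $t_-\sqrt B$ once $B\gg\Lambda^2$. If the decrease seen on the lattice [3] continues indefinitely, no model of the form (1) satisfying (A1)–(A3) can reproduce it.

The Born-Infeld structure is essential to the mechanism. In the Maxwell limit of section 6, $G\ge12$ and $D=h\ge\sqrt{12}$. Taking $k=\sqrt3$ in (8) then shows stability at every temperature. For the potentials of [9] at $x=1$, equation (23) gives $\nu\approx0.33$ and $e^{-\pi/\nu}\sim10^{-4}$. We have not estimated $K$ or $\nu_0$, so this only suggests that the asymptotic regime begins at very large fields.

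These are statements about the model (1), which is not a controlled dual of QCD at weak coupling. Our stability results concern the homogeneous tachyon mode. They do not exclude modulated instabilities or a first-order transition at a higher temperature. Theorem 1 is unaffected by either possibility, but it does not identify the phase that replaces the symmetric plasma.

Two natural next steps are to determine the deconfinement temperature at large $B$, and to include the Wess-Zumino term, which changes the background when both $\mu$ and $B$ are nonzero.

## Appendix A: The potentials

We check the assumptions for the potentials of [9, 20], for $0<x<11/2$. We read the expression listed as $V_{f0}$ in [9] as $U=xV_{f0}$, as required for the stated UV radius. Define

$$
j=\Big(1+\frac{7x}4\Big)^{2/3},\qquad v_2=\frac{4619}{729},\qquad g(\lambda)=\frac{\sqrt{1+\ln(1+\lambda)}}{(1+\lambda)^{2/3}},
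$$

$$
e_1=\frac{88-16x}{27},\qquad e_2=\frac{4619-1714x+92x^2}{729}.
$$

In units $L=1$ the potentials are

$$
V=12j\Big[1+\tfrac{88}{27}\lambda+v_2\lambda^2g\Big],\qquad V_e=12\big[1+e_1\lambda+e_2\lambda^2-jv_2\lambda^2(1-g)\big],
$$

$$
M^2=\frac3\kappa=3\sqrt{1+\ln(1+\lambda)}\,\Big[1+\tfrac34\big(e_1+\tfrac12\big)\lambda\Big]^{4/3},\qquad w(\lambda)=\kappa(c_w\lambda).
$$

Here $c_w>0$ is the parameter called $c$ in [9].

Condition (A1) is immediate. Since $g$ decreases from $1$, the function $V_e/\lambda^2$ has a strictly negative derivative, which gives (A2).

The potential $U$ is a quadratic polynomial with positive coefficients. The three derivatives in (A3) therefore tend to $2$, $2/3$ and $4/3$. Also $\dot V=O(\lambda^{4/3}\sqrt{\ln\lambda})$, so (A3) holds for every $c_w$.

For $3.3\le x<11/2$ one has $e_2<0$. Then $V_e\le12(1+e_1\lambda)\le4M^2$, which is the extra condition in Theorem 1.

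## Appendix B: The running coupling

Define $d_0>0$ and $d_1$ by

$$
\tfrac98\,\dot V_e/V_e=d_0\lambda+\big(d_1-\tfrac14d_0^2\big)\lambda^2+O(\lambda^3).
$$

The beta function is then $-d_0\lambda^2-d_1\lambda^3+\dots$, and the scale $\Lambda$ is defined by [4, 5]

$$
\ln\Lambda=\lim_{\rho\to\infty}X,\qquad X=\beta-\frac1{d_0\lambda}-\frac{d_1}{d_0^2}\ln(d_0\lambda).
$$

It suffices to prove (18) for small $\lambda_1$. Let $\sigma\ge0$ measure the distance from the last point at which $\lambda=\lambda_1$. By hypothesis, this point is not before $\rho_1$.

Equations (4) and (15), with $h\ge c$, give $|\varphi'|\le C(\lambda_1+e^{-c\sigma})$. Hence $1/\lambda\le C\lambda_1^{-1}e^{C\lambda_1\sigma}$, and $e^{-c\sigma}/\lambda$ decays exponentially if $\lambda_1$ is small.

Put $H=\theta/3$, $Y=\varphi'/H$ and $\Gamma=V_e/3H$. Both $H$ and $\Gamma$ lie between positive constants. Up to terms $O(e^{-c\sigma})$, equations (4) and (5) give

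$$
\Gamma=4H\big(1-Y^2/9\big),\qquad Y'=-\Gamma\big(Y+\tfrac98\dot V_e/V_e\big).
$$

Now set $\zeta=Y/\lambda+d_0+d_1\lambda$ and use $\lambda'=\lambda HY$. The source terms of order $\lambda$ cancel, leaving

$$
\zeta'=-\big(\Gamma+\varphi'+O(\lambda)\big)\zeta+O(\lambda^2)+O(e^{-c\sigma}/\lambda).
$$

Let $C_1$ denote constants that may depend on $\lambda_1$. Integration gives

$$
|\zeta|\le C\lambda_1^2+C_1e^{-c\sigma},\qquad\int|\zeta|\,d\sigma\le C_1+C\int\lambda^2d\sigma .
$$

The first bound implies $\lambda'=H\lambda^2(\zeta-d_0-d_1\lambda)\le-c\lambda^2$ for $\sigma\ge C_1$. Thus $\int\lambda^2d\sigma\le C_1$, and the second bound gives $\int|\zeta|\,d\sigma\le C_1$.

Finally, $X'=(\beta'-H)+O(\zeta)+O(\lambda^2)$, so $\int|X'|\,d\sigma\le C_1$. Using (15) at $\sigma=0$, we obtain $\ln\Lambda\ge\beta(\rho_1)-C_1$, which is (18).
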